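\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PSL}{\mathrm{PSL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thmmain}}
\theoremstyle{definition}
\newtheorem{que}{Question}

\title[Geodesic knots from a height inequality]{Geodesic knots in cusped hyperbolic 3--manifolds from a height inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuhlmann's theorem that a cusped orientable hyperbolic 3--manifold has infinitely many simple closed geodesics, or ``geodesic knots''. The original proof cuts each geodesic of a certain family into two arcs and studies them near a limiting geodesic. We treat a whole period at once, using one elementary inequality. For traces of modulus at least $4$, in any such manifold, this reduces simplicity to the absence of lattice points on a segment in the plane.
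\end{abstract}

\maketitle

\section{Introduction}

A closed geodesic in a hyperbolic 3--manifold is called \emph{simple} when it is an embedded circle. Following Sakai~\cite{s}, it is then also called a \emph{geodesic knot}. Adams, Hass and Scott~\cite{ahs} proved that an orientable hyperbolic 3--manifold of finite volume always has at least one, which leads to the following question.

\begin{que}
When does a hyperbolic 3--manifold have infinitely many geodesic knots?
\end{que}

Arithmetic examples were found by Chinburg and Reid~\cite{chr} and by Miller~\cite{m}. Kuhlmann~\cite{k} then settled the case of orientable manifolds which are \emph{cusped}, meaning complete, non-compact and of finite volume. Xia~\cite{x} extended her method to non-orientable 3--manifolds and to torus cusps in higher dimensions. Recently Luo and Markovi\'c~\cite{lm}, for closed manifolds, and Han and Yang~\cite{hy}, for all manifolds of finite volume, showed that most closed geodesics are simple in every dimension at least three. Their proofs rest on the prime geodesic theorem and on substantial counting estimates. The simplest route to the cusped orientable case has, to our knowledge, remained Kuhlmann's. In this paper we give a simpler one.

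\begin{thm}[Kuhlmann]\label{thmmain}
If $M$ is a cusped orientable hyperbolic 3--manifold, then there are infinitely many geodesic knots in $M$.
\end{thm}

The proofs in \cite{k,x} let a family of closed geodesics approach an infinite geodesic through a self-tangency of a maximal cusp. They track the points where each closed geodesic crosses the cusp torus, cut it there into a long arc and a short arc, and embed the two arcs by separate arguments.

Our idea is to compare heights in upper half-space instead. The factor by which an isometry divides height is an \emph{affine} function of horizontal position along a semicircular geodesic. Because of this, an estimate at a single point will show that an entire period of the axis consists of points which are highest in their orbits, and that only cusp translations can cause a self-intersection. This replaces the limiting geodesic, the division into arcs and the local argument at the self-tangency. It also applies as soon as the trace has modulus at least $4$, whatever the manifold.

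The family of geodesics in Section~\ref{secfamily} and the choice of subfamily in Section~\ref{secsimple} are Kuhlmann's, although we use no result from~\cite{k}. The new step is Section~\ref{secheights}, and its tools are classical. The points highest in their orbits form the convex Ford region~\cite{f,p}, and inequality~\eqref{eqgauss} below is the one used in Gauss reduction to find the fundamental domain of the modular group. For the relation between that domain and closed geodesics on the modular surface, see Katok~\cite{ka}.

\section{A normalised family of closed geodesics}\label{secfamily}

Write $M=\HH^3/\Gamma$, where $\HH^3=\{(z,t):z\in\C,\ t>0\}$ and $\Gamma\subset\PSL_2(\C)$ is discrete and torsion-free. We call $t$ the \emph{height} of $(z,t)$. We use two standard facts.
\begin{itemize}
\item[(i)] An element $h\in\PSL_2(\C)$ with bottom row $(c,d)$ divides the height of $X=(z,t)$ by
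\[ N_h(X)=|cz+d|^2+|c|^2t^2 .\]
See \cite[Section 4.1]{b}.
\item[(ii)] If a cusp is placed at $\infty$, then the elements of $\Gamma$ with $c=0$ are the translations by a rank two lattice $\Lambda\subset\C$, and some horoball $B=\{t>t_0\}$ is disjoint from its images under all other elements. See \cite[Chapter D]{bp}.
\end{itemize}

Elements with $c\neq0$ exist, since $M$ has finite volume, and $|c|$ attains a minimum among them. Indeed, by (i), $h^{-1}(B)$ is a Euclidean ball of diameter $1/(t_0|c|^2)$ resting on $\C$. These balls lie below $B$ and are pairwise disjoint or equal, so modulo $\Lambda$ only finitely many exceed any given positive diameter.

Take an element whose bottom row $(c_0,d_0)$ attains this minimum, and conjugate $\Gamma$ by $z\mapsto c_0z+d_0$, keeping the names $\Gamma$ and $\Lambda$. This divides all lower left entries by $c_0$, and turns the chosen element into $z\mapsto\tau_0-1/z$, where $\tau_0$ is its trace. Composing with translations, we find that
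\[
g_\tau=\begin{pmatrix}\tau&-1\\1&0\end{pmatrix}\in\Gamma
\qquad\text{for all }\tau\in\tau_0+\Lambda .
\]

Now let $h\in\Gamma$ have bottom row $(c,d)$. Then $|c|$ is either $0$ or at least $1$. The same holds for $|d|$, because $-d$ is the lower left entry of $hg_\tau^{-1}$. As $c$ and $d$ are not both zero,
\begin{equation}\label{eqgauss}
|c|^2-|cd|+|d|^2=(|c|-|d|)^2+|cd|\geq1 .
\end{equation}

From now on let $|\tau|\geq4$, and write $\tau=\lambda+\lambda^{-1}$ with $|\lambda|>1$. The numbers $\lambda^{\pm1}$ are both the eigenvalues and the fixed points of $g_\tau$. So $g_\tau$ translates by a distance $2\log|\lambda|$ along the semicircle from $\lambda^{-1}$ to $\lambda$. This axis projects to a closed geodesic $\gamma_\tau$ in $M$. We denote its diameter vector by
\[ w=\lambda-\lambda^{-1},\qquad\text{so that}\quad w^2=\tau^2-4 .\]

\section{Heights along an axis}\label{secheights}

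\begin{lem}\label{lemsimple}
Let $\tau\in\tau_0+\Lambda$ with $|\tau|\geq4$. If $rw\notin\Lambda$ for all $0<r<1$, then $\gamma_\tau$ is a geodesic knot of length $2\log|\lambda|$.
\end{lem}

\begin{proof}
For $0<s<1$, let $X_s$ be the point of the axis above $(1-s)\lambda^{-1}+s\lambda$. Its height is $\sqrt{s(1-s)}\,|w|$. The identity
$|(1-s)u+sv|^2+s(1-s)|u-v|^2=(1-s)|u|^2+s|v|^2$
shows that for any $h\in\Gamma$, with bottom row $(c,d)$,
\[
N_h(X_s)=(1-s)\,|c\lambda^{-1}+d|^2+s\,|c\lambda+d|^2 .
\]
This is an affine function of $s$. We evaluate it at $\sigma=1/(1+|\lambda|^2)<\frac12$. Using $|\lambda|+|\lambda|^{-1}\geq|\tau|\geq4$ and \eqref{eqgauss},
\[
N_h(X_\sigma)=\frac{|c+d\lambda|^2+|c\lambda+d|^2}{1+|\lambda|^2}
\geq|c|^2+|d|^2-\frac{4\,|cd|}{|\lambda|+|\lambda|^{-1}}\geq1 ,
\]
with equality for $h=g_\tau$. So $X_\sigma$ is a highest point of its orbit, and so is $g_\tau(X_\sigma)$. The latter must be $X_{1-\sigma}$, the only other point of the axis at that height. In particular the arc $I=\{X_s:\sigma\leq s<1-\sigma\}$ is one period of the axis, and it suffices to show that $I$ projects injectively to $M$.

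The affine function $N_h(X_s)$ is at least $1$ at both ends of $I$, so no element of $\Gamma$ raises any point of $I$. If $c\neq0$, then also $N_h(X_{1/2})\geq|w|^2/4\geq3$, so $h$ strictly lowers every interior point of $I$.

Suppose that $h(X_s)=X_{s'}$ for two distinct points of $I$. Exchanging them if necessary, we may assume that $X_s$ is interior. If $c\neq0$, then $h$ lowers $X_s$ and so $h^{-1}$ raises $X_{s'}$, which is impossible. Hence $h$ is a translation. Then $|s'-s|\,w\in\Lambda$, contrary to hypothesis.
\end{proof}

\section{Infinitely many of the geodesics are simple}\label{secsimple}

It remains to choose traces to which Lemma~\ref{lemsimple} applies.

\begin{mainthm}
If $M$ is a cusped orientable hyperbolic 3--manifold, then there are infinitely many geodesic knots in $M$.
\end{mainthm}

\begin{proof}
We have $\tau_0\notin\Lambda$, since otherwise $\Gamma$ would contain the involution $z\mapsto-1/z$. Take a basis $\alpha,\beta$ of $\Lambda$ and write $\tau_0=x\alpha+y\beta$ with $x,y\in\R$. After exchanging $\alpha$ and $\beta$ if necessary, and changing $\tau_0$ by an element of $\Lambda$, we have $0<y<1$.

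Put $\tau=\tau_0+n\alpha$ with $n\in\Z$. As $n\to\infty$ we have $|\lambda|\to\infty$, so the $\beta$--coordinate of $w=\tau-2/\lambda$ tends to $y$. For large $n$ it therefore lies strictly between $0$ and $1$. So does the $\beta$--coordinate of $rw$ for every $0<r<1$, and thus $rw\notin\Lambda$. By Lemma~\ref{lemsimple} these $\gamma_\tau$ are geodesic knots. Their lengths tend to infinity, so infinitely many are distinct.
\end{proof}

We end with two remarks which the proof does not need. First, the condition in Lemma~\ref{lemsimple} is also necessary, by the symmetry argument that Kuhlmann applies to her long arcs. If $rw\in\Lambda$ with $0<r<1$, then translation by $rw$ takes $X_{(1-r)/2}$ to $X_{(1+r)/2}$ without preserving the axis, so $\gamma_\tau$ crosses itself. Thus for $|\tau|\geq4$ the geodesic $\gamma_\tau$ is simple exactly when the open segment from $0$ to $\sqrt{\tau^2-4}$ misses $\Lambda$.

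Second, the construction is uniform in $M$: for a suitable basis, $\gamma_{\tau_0+n\alpha}$ is a geodesic knot for all but at most eleven $n\in\Z$. To see this, note that every nonzero $\omega\in\Lambda$ has $|\omega|\geq1$, because $(1,\omega)$ is the bottom row of $z\mapsto g_\tau(z+\omega)$. Take a reduced basis, so that the angle between $\alpha$ and $\beta$ lies in $[\pi/3,2\pi/3]$. The $\beta$--coordinate of any $z\in\C$ then has modulus at most $2|z|/\sqrt3$. This time arrange that $0<|y|\leq\frac12$. For all but at most ten values of $n$ we have $|\tau|\geq5$, and hence $|\lambda|>4.7$. The $\beta$--coordinate of $w$ then has modulus less than $\frac12+4/(4.7\sqrt3)<1$, so Lemma~\ref{lemsimple} applies unless this coordinate is zero. In that case $w^2/\alpha^2=(n+\tau_0/\alpha)^2-4/\alpha^2$ is real. This happens for at most one $n$, since $\tau_0/\alpha$ is not real.

\end{document}
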